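# A short proof of the convergence rates for instrumental regression with non-convex constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grasmair, Scherzer and Vanhems obtained convergence rates for the Tikhonov estimator of a consumer demand function under the non-convex constraints of microeconomic theory. We give a shorter proof of their theorem. Differentiating the budget constraint bounds every admissible function pointwise by its gradient. The Sobolev norm and the Sobolev semi-norm can then be treated by a single computation, which needs no compactness, no localization and no assumption on the kernel of the operator. The deterministic and the stochastic rates follow under a weaker source condition. We also show that this weakening is needed, because no admissible function satisfies the boundary condition in the original statement.

## 1. Motivation

Let $Y\in\mathbb R^k$ be the demand of a consumer for $k$ goods, and let $X=(P,Z)$ collect the prices and the budget. The aim is to estimate the function $g$ in
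$$Y=g(X)+\varepsilon .$$
Prices and budget may be correlated with $\varepsilon$, so one uses an instrument $W$ with $\mathbb E(\varepsilon|W)=0$ (see [4, 8]). This leads to the ill-posed equation
$$Tg=h,\qquad T\psi=\mathbb E(\psi(X)|W),\quad h=\mathbb E(Y|W),$$
in which both $T$ and $h$ have to be estimated. Economic theory often restricts the shape of $g$ as well (see for example [2]). A demand function is non-negative and homogeneous of degree 0, it exhausts the budget, and its *Slutsky matrix*
$$S_g=\nabla_pg+\partial_zg\,g^T$$
is symmetric and negative semi-definite. The last requirement is not convex.

Grasmair, Scherzer and Vanhems [7] studied Tikhonov regularization under these constraints, with the penalty $\mu\|g\|^2+\|\nabla g\|^2$, $\mu\ge0$. Their main result [7, Thm. 3.4, Cor. 3.5] states that a projected source condition and a smallness condition imply a variational inequality, and hence a convergence rate. Most of the work concerns $\mu=0$. There they prove an equivalence of norms involving $T$ and follow its constants under perturbations of $T$. The resulting variational inequality is local, so the estimator must also be shown to enter the set where it holds.

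We replace these steps by the identity obtained from differentiating the budget constraint with respect to the prices. This identity is classical and known as *Cournot aggregation* (see [11, Sec. 2.E]). Our contribution is to use it as a Poincaré inequality on the constraint set. What remains is the standard computation of Tikhonov theory, which goes back to [5, 9] and is also used in [7].

Section 2 contains the setting and the consequences of the budget constraint. In Section 3 we prove the rates, recover the constants of [7], and discuss a sign and a boundary condition in the original hypotheses. Section 4 treats random errors.

## 2. Constrained Inversion of $T$

Let $\Omega$ be a bounded Lipschitz domain with closure in $\mathbb R^k_{>0}\times\mathbb R_{>0}$, and write its points as $x=(p,z)$. The $L^2$ norm $\|\cdot\|$ refers to Lebesgue measure on $\Omega$, normalized to mass one. For $\mu\ge0$ let
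$$\langle g,v\rangle_\mu=\mu\langle g,v\rangle+\langle\nabla g,\nabla v\rangle,\qquad \|g\|_\mu^2=\langle g,g\rangle_\mu .$$
The constraint set is
$$\mathcal X=\{g\in H^1(\Omega;\mathbb R^k):\ g\ge0\text{ is 0-homogeneous},\ p\cdot g=z,\ S_g=S_g^T\le0\text{ a.e.}\}.$$

Let $T$ and $T^\delta$ be bounded linear operators from $L^2(\Omega;\mathbb R^k)$ into a real Hilbert space $\mathcal H$. Throughout we assume that
$$g^\dagger\in\mathcal X,\qquad Tg^\dagger=h,\qquad\|T^\delta-T\|\le\delta,\qquad\|h^\gamma-h\|\le\gamma .$$
For $\alpha>0$, we denote by $\hat g$ any element of $\mathcal X$ at which the Tikhonov functional $\|T^\delta g-h^\gamma\|^2+\alpha\|g\|_\mu^2$ is no larger than at $g^\dagger$. Every minimizer over $\mathcal X$ qualifies. With
$$d:=\|T^\delta\hat g-h^\gamma\|,\qquad\eta:=\gamma+\delta\|g^\dagger\|,$$
we therefore have
$$d^2+\alpha\|\hat g\|_\mu^2\le\eta^2+\alpha\|g^\dagger\|_\mu^2. \tag{1}$$

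The next lemma contains all that the proof of the rates needs to know about $\mathcal X$. Set
$$R:=\sup_\Omega|p|,\qquad M:=\sup_\Omega\frac{z}{\min_ip_i},\qquad\kappa:=\mu+R^{-2}.$$

**Lemma 2.1.** *If $v$ is an element of $\mathcal X$ or a difference of two elements of $\mathcal X$, then*
$$\kappa\|v\|^2\le\|v\|_\mu^2. \tag{2}$$
*Moreover, $\|g\|\le M$ for every $g\in\mathcal X$.*

*Proof.* The function $p\cdot v$ equals $z$ or $0$. Differentiating it with respect to $p_j$ gives
$$v_j=-p\cdot\partial_{p_j}v .$$
By the Cauchy–Schwarz inequality, $|v|^2\le R^2|\nabla v|^2$ almost everywhere, and (2) follows by integration. For $g\in\mathcal X$ we have $|g|\le\sum_ig_i\le z/\min_ip_i$, since $g\ge0$ and $p\cdot g=z$. ∎

## 3. Convergence Rates

As in [7, 9], the rates come from a variational inequality
$$\beta\|g-g^\dagger\|_\mu^2\le\|g\|_\mu^2-\|g^\dagger\|_\mu^2+C\|T(g-g^\dagger)\| \tag{3}$$
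with $\beta>0$ and $C\ge0$.

**Lemma 3.1.** *If (3) holds for $g=\hat g$, then*
$$\beta\|\hat g-g^\dagger\|_\mu^2\le\frac{\eta^2}{\alpha}+C(\gamma+\delta\|\hat g\|)+\frac{C^2\alpha}{4}\le\frac1\alpha\Bigl(\gamma+M\delta+\frac{C\alpha}{2}\Bigr)^2. \tag{4}$$

*Proof.* By (1) and the triangle inequality,
$$\|\hat g\|_\mu^2-\|g^\dagger\|_\mu^2\le\frac{\eta^2-d^2}{\alpha},\qquad\|T(\hat g-g^\dagger)\|\le d+\gamma+\delta\|\hat g\|.$$
Insert both into (3) and use $Cd-d^2/\alpha\le C^2\alpha/4$. The second inequality in (4) follows from $\|g^\dagger\|,\|\hat g\|\le M$. ∎

Projected source conditions were developed for convex constraints in [1, 12] and linked to variational inequalities in [6]. We use a weak form of the non-convex version introduced in [7].

**Definition 3.2.** The function $g^\dagger$ satisfies the *source condition* with $\omega\in\mathcal H$ and $\tau\ge0$ if
$$2\langle g^\dagger,u\rangle_\mu\ge\langle\omega,Tu\rangle-\tau\|u\|^2\qquad\text{for all }u\in\mathcal X-g^\dagger. \tag{5}$$

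**Theorem 3.3.** *Let $\mu\ge0$, and let (5) hold with $\tau<\kappa$. Then (3) holds for every $g\in\mathcal X$ with $\beta=1-\tau/\kappa$ and $C=\|\omega\|$.*

*Proof.* Let $u=g-g^\dagger$. By (5),
$$\|g\|_\mu^2-\|g^\dagger\|_\mu^2=\|u\|_\mu^2+2\langle g^\dagger,u\rangle_\mu\ge\|u\|_\mu^2-\tau\|u\|^2-\|\omega\|\|Tu\|. \tag{6}$$
By (2), $\tau\|u\|^2\le(\tau/\kappa)\|u\|_\mu^2$. ∎

Together with (4), this gives the rate.

**Corollary 3.4.** *Under the assumptions of Theorem 3.3, the choice $\alpha\asymp\max\{\delta,\gamma\}$ yields*
$$\|\hat g-g^\dagger\|_\mu^2=O(\max\{\delta,\gamma\}).$$
*By (2), the same rate holds in the full $H^1$ norm, even if $\mu=0$.*

The proof of the rates is now complete. The rest of this section compares hypotheses and constants with those of [7].

Recall that $\zeta\in L^2(\Omega;\mathbb R^k)$ lies in the *proximal normal cone* $N^P_{\mathcal X}(g^\dagger)$ exactly when there is $\tau\ge0$ with
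$$\langle\zeta,u\rangle\le\tau\|u\|^2\qquad\text{for all }u\in\mathcal X-g^\dagger \tag{7}$$
(see [3, Ch. 1, Prop. 1.5]). The least such $\tau$ is denoted by $\tau(\zeta,g^\dagger)$. The projected source condition reads
$$\partial_\nu g^\dagger=0\text{ on }\partial\Omega,\qquad2(\mu g^\dagger-\Delta g^\dagger)=T^*\omega-\zeta,\qquad\zeta\in N^P_{\mathcal X}(g^\dagger); \tag{8}$$
for the sign of $\zeta$ see Remark 3.8. Here $\Delta g^\dagger\in L^2$, and the boundary condition means that $\langle\nabla g^\dagger,\nabla v\rangle=-\langle\Delta g^\dagger,v\rangle$ for all $v\in H^1(\Omega;\mathbb R^k)$. Thus (8) gives $2\langle g^\dagger,u\rangle_\mu=\langle\omega,Tu\rangle-\langle\zeta,u\rangle$. By (7), it implies (5) with $\tau=\tau(\zeta,g^\dagger)$.

The estimates of [7] involve a constant $A$ that depends only on $\Omega$. It is introduced as the constant of an upper bound in [7, Lemma 2.2] and may be enlarged, so we take $A\ge R$. Remark 3.6 treats the particular value computed there. Let $D(T)$ be the minimum of $\|Tc\|$ over constant functions $c$ with $|c|=1$, and let $b:=\eta+\sqrt\alpha\,\|g^\dagger\|_\mu$. For $\mu>0$ set $D_\mu:=b/\sqrt{\mu\alpha}$. For $\mu=0$ and $0\le\delta<D(T)$ set
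$$K_\delta:=A\,\frac{\|T\|+D(T)+1}{D(T)-\delta},\qquad D_0:=K_\delta\Bigl[\|h\|+\gamma+\frac{\sqrt2\,b}{\min\{\sqrt\alpha,1\}}\Bigr].$$

**Theorem 3.5** (cf. [7, Thm. 3.4, Cor. 3.5]). *Assume (8) and let $\tau=\tau(\zeta,g^\dagger)$, or assume merely (5).*

1. *If $\mu>0$ and $\tau<\mu$, then (3) holds on $\mathcal X$ with $\beta=1-\tau/\mu$ and $C=\|\omega\|$.*
2. *If $\mu=0$, $D(T)>0$ and $E:=K_0^2\tau<1$, then for every $s>0$ inequality (3) holds on $\mathcal X$ with $\beta=1-E$ and $C=\|\omega\|+sE$.*

*In both cases the rate of Corollary 3.4 holds, and*
$$\beta\|\hat g-g^\dagger\|_\mu^2\le\frac{(\gamma+\delta\|g^\dagger\|)^2}{\alpha}+C(\gamma+\delta D_\mu)+\frac{C^2\alpha}{4}, \tag{9}$$
*where $\delta<D(T)$ is understood if $\mu=0$.*

In [7], the second assertion is restricted to those $g$ with $\|T(g-g^\dagger)\|<s$.

*Proof.* In the first case $\kappa\ge\mu$. In the second case $\kappa^{-1/2}=R\le A\le K_0\le K_\delta$. So in both cases $1-\tau/\kappa\ge\beta>0$, and Theorem 3.3 and Corollary 3.4 give (3) and the rate. By (2) and (1),
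$$\|\hat g\|\le\kappa^{-1/2}\|\hat g\|_\mu\le b/\sqrt{\kappa\alpha}\le D_\mu .$$
Hence (9) follows from (4). ∎

**Remark 3.6.** The proof of [7, Lemma 2.2] produces $A=2(C_P+1)$, where $C_P$ is the constant in the Poincaré inequality $\|v-\bar v\|\le C_P\|\nabla v\|$ and $\bar v$ is the mean of $v$. This value may be smaller than $R$. To obtain the estimates of [7] for it, let $\mu=0$ and note that
$$D(T)\|v\|\le D(T)\|v-\bar v\|+\|T\bar v\|\le(D(T)+\|T\|)\,C_P\|\nabla v\|+\|T^\delta v\|+\delta\|v\|.$$
Therefore $\|v\|\le K_\delta\max\{\|\nabla v\|,\|T^\delta v\|\}$, and this bound can take the place of (2).

With $T^\delta=T$ and $\delta=0$, it gives $\tau\|u\|^2\le E\|\nabla u\|^2+sE\|Tu\|$ whenever $\|Tu\|<s$. Then (6) yields the second assertion for these $u$. With $v=\hat g$ it gives $\|\hat g\|\le D_0$, because (1) implies $\|\nabla\hat g\|\le b/\sqrt\alpha$ and $\|T^\delta\hat g\|\le\|h\|+\gamma+b$. So (9) holds when $\|T(\hat g-g^\dagger)\|<s$, which is the proviso made in [7, Lemma 3.1]. By Lemma 2.1, any $s>2M\|T\|$ covers all of $\mathcal X$, and the rate follows from (4).

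We used (5) rather than (8) because the boundary condition in (8) can never hold. For a product domain $\Omega_P\times\Omega_Z$, as in [7], the reason is easy to see. The budget constraint gives $p\cdot\partial_zg=1$, whereas $\partial_z$ is the normal derivative on the upper face. The following argument covers every domain.

**Proposition 3.7.** *No $g\in\mathcal X$ satisfies $\Delta g\in L^2$ and $\partial_\nu g=0$ on $\partial\Omega$.*

*Proof.* Let $g\in\mathcal X$ with $\Delta g\in L^2$, and set $V=(g,-1)$. The gradient of the identity $p\cdot g=z$ reads $\sum_ip_i\nabla g_i=-V$. Since $|V|^2=1+|g|^2$, the chain rule gives
$$|V|^3\operatorname{div}\frac{V}{|V|}=|V|^2\operatorname{div}_pg-g^T(\nabla_pg)g+g\cdot\partial_zg=\operatorname{tr}\bigl[(|V|^2I-gg^T)S_g\bigr].$$
This is non-positive, because $|V|^2I-gg^T\ge0$ and $S_g\le0$. For the test function $v=zp/|V|\in H^1(\Omega;\mathbb R^k)$ we obtain
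$$\nabla g:\nabla v+\Delta g\cdot v=\operatorname{div}\sum_iv_i\nabla g_i=-\operatorname{div}\frac{zV}{|V|}=\frac1{|V|}-z\operatorname{div}\frac{V}{|V|}>0$$
almost everywhere. If $\partial_\nu g=0$, the left-hand side would have integral zero. ∎

**Remark 3.8.** In [7], condition (8) is printed with $+\zeta$. The proof given there applies (7) to $-\zeta$, and the minus sign is also the classical one for convex constraints (see for instance [10, Sec. 2.2]). So (8) is evidently what was intended. With the plus sign, the analogous statement for general constraint sets is false. For example, take the set $[0,1]\subset\mathbb R$ with penalty $g^2$, and let $T=0$, $g^\dagger=1$, $\zeta=2$. Then (3) fails at $g=0$.

For the set $\mathcal X$, Proposition 3.7 proves Theorem 3.4, Corollary 3.5 and Proposition 4.2 of [7] exactly as printed, for either sign and any $A$, because their hypotheses cannot be met. Our proof of their conclusions under (5) does not use this fact.

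**Remark 3.9.** Condition (5) can be satisfied. Let $k=2$, and write $p=re$ and $t=z/r$, where $e$ is the unit vector with polar angle $\pi/4+\theta$. Let $e'=\partial_\theta e$, and set
$$\Omega=\{1<r<2,\ 1<t<2-3\theta^2\},\qquad f(\theta)=\theta^3-2\theta,\qquad g^\dagger=te+fe'.$$
Then $g^\dagger$ is 0-homogeneous, $p\cdot g^\dagger=z$, and $S_{g^\dagger}=r^{-1}(t+f')\,e'e'^T\le0$. Since $\arctan(f/t)$ lies between $0$ and $-2\theta$, the polar angle of $g^\dagger$ differs from $\pi/4$ by at most $|\theta|<\pi/4$. Hence $g^\dagger\ge0$ and $g^\dagger\in\mathcal X$.

Every $u\in\mathcal X-g^\dagger$ has the form $\phi(t,\theta)e'$, and
$$\nabla g^\dagger:\nabla u=r^{-2}\bigl((t+f')\,\partial_\theta\phi+f\phi\bigr).$$
The volume element is proportional to $r^2\,dr\,dt\,d\theta$. For fixed $t$, the factor $t+f'$ vanishes at both ends of the range of $\theta$. Integration by parts in $\theta$ therefore gives
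$$2\langle g^\dagger,u\rangle_\mu=\langle\xi,u\rangle,\qquad\xi=2\bigl(\mu f+r^{-2}(f-f'')\bigr)e'.$$
So (5) holds with $\tau=0$ whenever the smooth function $\xi$ lies in the range of $T^*$.

## 4. Extension to the stochastic setting

Now let $\hat T$ and $\hat h$ be estimators of $T$ and $h$ computed from a sample of size $n$, and use them in place of $T^\delta$ and $h^\gamma$. The constants $\beta$, $C$ and $M$ in (4) are deterministic, so no preliminary consistency result is needed.

**Proposition 4.1.** *Let (3) hold on $\mathcal X$, as it does under the assumptions of Theorem 3.3, Theorem 3.5 or Remark 3.6. If $\|\hat T-T\|+\|\hat h-h\|=O_P(a_n)$, then for every $\mu\ge0$ and every sequence $\alpha=\alpha_n>0$,*
$$\|\hat g-g^\dagger\|_\mu^2=O_P\Bigl(\frac{a_n^2}{\alpha}+\alpha\Bigr).$$

*Proof.* Apply (4) to each realization, with $\delta=\|\hat T-T\|$ and $\gamma=\|\hat h-h\|$. ∎

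In [7, Sec. 4], $\hat T$ and $\hat h$ are kernel estimators with bandwidth $\sigma$, built from products of bounded, compactly supported generalized kernels of order $l$. The assumptions made there are as follows:

- The sample is i.i.d., and $\mathbb E(|\varepsilon|^2\,|\,W)$ is bounded.
- The joint density of $(Y,X,W)$ is $l$ times continuously differentiable and bounded away from zero.
- The bandwidth satisfies $\sigma\to0$ and $\log n/(n\sigma^{2k+2})\to0$, and $\rho:=\min\{l,k+1\}\ge2$.

Under these assumptions the errors of $\hat T$ and $\hat h$ are $O_P(a_n)$ with
$$a_n^2=\frac1{n\sigma^{2k+2}}+\sigma^{2\rho}.$$
This is the result of Darolles, Fan, Florens and Renault [4] in the form used by [7], and it is the only statistical input here as well. Proposition 4.1 then implies both estimates of [7, Prop. 4.2], whose right-hand sides are at least $a_n^2/\alpha+\alpha$. For $\sigma\asymp n^{-1/(2(k+\rho+1))}$ and $\alpha\asymp\sigma^\rho$ we have $a_n\asymp\alpha$, and thus
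$$\|\hat g-g^\dagger\|_\mu^2=O_P\bigl(n^{-\frac{\rho}{2(k+\rho+1)}}\bigr).$$

## 5. Conclusion

The budget constraint makes the gradient penalty coercive on the set of demand functions, and together with positivity it makes that set bounded in $L^2$. These two facts reduce the rate theorem of [7] to one expansion of a square and one use of Young's inequality, for all $\mu\ge0$ at once. The variational inequality becomes global, and the smallness condition $\tau<\mu+R^{-2}$ does not involve the operator. The weak form of the source condition removes a boundary condition that no demand function can satisfy.

## References

[1] G. Chavent and K. Kunisch. Convergence of Tikhonov regularization for constrained ill-posed inverse problems. *Inverse Probl.*, 10:63–76, 1994.

[2] D. Chetverikov and D. Wilhelm. Nonparametric instrumental variable estimation under monotonicity. arXiv:1507.05270, 2015.

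[3] F. H. Clarke, Yu. S. Ledyaev, R. J. Stern, and P. R. Wolenski. *Nonsmooth Analysis and Control Theory*. Springer, New York, 1998.

[4] S. Darolles, Y. Fan, J. P. Florens, and E. Renault. Nonparametric instrumental regression. *Econometrica*, 79:1541–1565, 2011.

[5] H. W. Engl, K. Kunisch, and A. Neubauer. Convergence rates for Tikhonov regularisation of non-linear ill-posed problems. *Inverse Probl.*, 5:523–540, 1989.

[6] J. Flemming and B. Hofmann. Convergence rates in constrained Tikhonov regularization: equivalence of projected source conditions and variational inequalities. *Inverse Probl.*, 27(8):085001, 2011.

[7] M. Grasmair, O. Scherzer, and A. Vanhems. Nonparametric instrumental regression with non-convex constraints. *Inverse Probl.*, 29(3):035006, 2013. Statements and numbering are cited from arXiv:1209.0304.

[8] P. Hall and J. L. Horowitz. Nonparametric methods for inference in the presence of instrumental variables. *Ann. Statist.*, 33(6):2904–2929, 2005.

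[9] B. Hofmann, B. Kaltenbacher, C. Pöschl, and O. Scherzer. A convergence rates result for Tikhonov regularization in Banach spaces with non-smooth operators. *Inverse Probl.*, 23(3):987–1010, 2007.

[10] K. Ito and B. Jin. A new approach to nonlinear constrained Tikhonov regularization. arXiv:1109.0654, 2011.

[11] A. Mas-Colell, M. D. Whinston, and J. R. Green. *Microeconomic Theory*. Oxford University Press, New York, 1995.

[12] A. Neubauer. Finite-dimensional approximation of constrained Tikhonov-regularized solutions of ill-posed linear operator equations. *Math. Comp.*, 48(178):565–583, 1987.
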